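\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\PSU}{{\rm PSU}}
\begin{document}

\title[The cubic Brauer--Fowler bound]{A short proof of the cubic Brauer--Fowler bound of Guralnick and Robinson}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guralnick and Robinson showed that $[G:F(G)]<|C_G(t)|^3$ for a suitable involution $t$ of any finite group $G$ of even order. We give a shorter proof. Its main step is an elementary inequality for a solvable group of odd order with an automorphism of order two: the number of inverted elements in a factor of the Fitting series is at most the square of the number of fixed elements in the factor below. This replaces both the $k(GV)$ theorem and the character-theoretic study of fixed point spaces in the original proof. The classification of finite simple groups is still used, for simple groups with one class of involutions.
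\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group of even order, with Fitting subgroup $F(G)$. Brauer and Fowler \cite{BF} observed that if the involutions of $G$ are not all conjugate, then one of them has a centralizer of order greater than $|G|^{1/3}$. Dihedral groups show that no such bound on $|G|$ holds in general. However, work of Fong \cite{Fong} and of Hartley and Meixner \cite{HM} bounds $[G:F(G)]$ in terms of the order of an involution centralizer. Guralnick and Robinson \cite{GR} noted that their earlier results \cite{GRcp} give $[G:F(G)]<|C_G(t)|^4$ for every involution $t$. They went on to prove the following theorem \cite[Theorem 2]{GR}, which is our subject.

\begin{theorem}\label{main}
Every finite group $G$ of even order has an involution $t$ such that
$$[G:F(G)]<|C_G(t)|^3.$$
\end{theorem}

The exponent is optimal, since for even $q$ the group $\SL(2,q)$ has order $q^3-q$ and involution centralizers of order $q$.

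As in \cite{GR}, the proof comes down to a check on simple groups and a statement about groups of odd order. We prove the latter in the following form.

\begin{theorem}\label{odd}
Let $t$ be an automorphism of a finite group $N$ of odd order, with $t^2=1$. Then
$$[N:F(N)]\le |C_{N/F(N)}(t)|\,|C_N(t)|^2\le |C_N(t)|^3.$$
\end{theorem}

The bound $[N:F(N)]\le |C_N(t)|^3$ accounts for most of the original proof. It is obtained there by induction on the Fitting height. The base of the induction uses the $k(GV)$ theorem for solvable groups and a class number inequality from \cite{GRcp}. The inductive step uses regular orbits and a theorem on fixed point spaces in irreducible linear groups \cite[Theorem 4]{GR}, which is proved by lifting to characteristic zero and applying the Glauberman correspondence.

We also work along the Fitting series, but we estimate only the number of elements of each factor which are \emph{inverted} by $t$. No base case is then needed, and it is enough to know one elementary fact about nilpotent linear groups.

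\begin{theorem}\label{linear}
Let $V$ be a finite dimensional vector space over $\mathbb F_p$, where $p$ is an odd prime, and let $L$ be a nilpotent subgroup of $\GL(V)$ of order prime to $2p$. If $t\in\GL(V)$ normalizes $L$ and $t^2=1$, then
$$[L:C_L(t)]\le |C_V(t)|^2.$$
\end{theorem}

The reduction to simple groups is shortened too. A variant of the Brauer--Fowler count (Lemma \ref{count}) bounds the total number of involutions, rather than the size of one class, and so it can be applied directly to a minimal normal subgroup. Consequently we need nothing about automorphisms of simple groups.

The deep results which we keep from the original proof are the odd order theorem \cite{FT}, the Brauer--Suzuki theorem \cite{BS}, and (in Proposition \ref{simple} only) the classification, with standard data on the known simple groups. We do not treat the other theorems of \cite{GR}.

Section \ref{s:aux} contains three short lemmas, and Section \ref{s:lin} the proof of Theorem \ref{linear}. Simple groups are checked in Section \ref{s:simple}. Section \ref{s:red} reduces Theorem \ref{main} to Theorem \ref{odd}, which is proved in Section \ref{s:solv}.

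\section{Auxiliary results}\label{s:aux}

All groups are finite, and $I(X)$ denotes the set of involutions of $X$. When an element $t$ with $t^2=1$ acts on $X$, we put
$$X^+=C_X(t),\qquad X^-=\{x\in X: x^t=x^{-1}\}.$$
The set $X^-$ is closed under taking powers. The first lemma is standard.

\begin{lemma}\label{pm}
Let $t$ act on $X$, with $t^2=1$.
\begin{enumerate}
\item[(i)] If $|X|$ is odd, then $|X|=|X^+||X^-|$.
\item[(ii)] If $Y$ is a $t$-invariant normal subgroup of odd order, then $|X^+|=|Y^+||(X/Y)^+|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $x\mapsto x^{-1}x^t$ sends $X$ into $X^-$, and its fibres are the right cosets of $X^+$. It sends $y\in X^-$ to $y^{-2}$, so it is onto $X^-$ when $|X|$ is odd. This gives (i). For (ii), a $t$-invariant coset of $Y$ has odd size, and therefore contains a fixed point of $t$.
\end{proof}

Next we need a weak form of the Brauer--Wielandt formula \cite{W}.

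\begin{lemma}\label{four}
If a Klein $4$-group $\langle a,b\rangle$ acts on a group $X$ of odd order, then
$$|X|\le |C_X(a)||C_X(b)||C_X(ab)|.$$
\end{lemma}

\begin{proof}
The group $X$ is solvable, and by Lemma \ref{pm}(ii) both sides are multiplicative along its derived series. So we may take $X$ Abelian, written additively. Now the identity
$$2v=(v+v^a)+(v+v^b)-(v^a+v^b)$$
shows that $X=C_X(a)+C_X(b)+C_X(ab)$.
\end{proof}

The last lemma adds the Cauchy--Schwarz inequality to the dihedral argument of \cite{BF}.

\begin{lemma}\label{count}
If $X$ has more than one conjugacy class of involutions, then $|I(X)|<|C_X(t)|^2$ for some $t\in I(X)$.
\end{lemma}

\begin{proof}
Choose $t\in I(X)$ with $m=|I(C_X(t))|$ maximal. Partition $I(X)$ into two non-empty unions of classes, $A$ and $B$. For $z\in I(X)$, put $a(z)=|A\cap C_X(z)|$ and $b(z)=|B\cap C_X(z)|$.

If $u\in A$ and $v\in B$, then $uv$ has even order, as $u$ and $v$ are not conjugate. The involution of $\langle uv\rangle$ commutes with both $u$ and $v$. Hence
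$$|A||B|\le\sum_{z\in I(X)} a(z)b(z).$$
By Cauchy--Schwarz, $|A|^2|B|^2\le\sum a(z)^2\sum b(z)^2$. Interchanging $A$ and $B$ if necessary, we have $|A|^2\le\sum a(z)^2$. Adding this to the displayed inequality gives
$$|A||I(X)|\le\sum a(z)\bigl(a(z)+b(z)\bigr)\le m\sum a(z)\le m^2|A|,$$
the last step because each element of $A$ commutes with at most $m$ involutions. Thus $|I(X)|\le m^2<|C_X(t)|^2$.
\end{proof}

\section{A bound on inverted elements in nilpotent linear groups}\label{s:lin}

In this section $V$ and $L$ are as in Theorem \ref{linear}, so Maschke's theorem applies to every action considered. If a group $M$ leaves a subspace $W$ invariant, we write $M_W$ for its image in $\GL(W)$. As usual, $Z_2(L)/Z(L)=Z(L/Z(L))$. We begin with a familiar decomposition.

\begin{lemma}\label{split}
Suppose that $C_V(z)=0$ whenever $1\ne z\in Z(L)$. Let $x\in Z_2(L)\setminus Z(L)$ have prime order $r$, and put $M=C_L(x)$. Then $[L:M]=r$, and there are non-zero $M$-submodules $V_0,\dots,V_{r-1}$ with
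$$C_V(x)=V_0,\qquad [V,x]=V_1\oplus\dots\oplus V_{r-1}.$$
\end{lemma}

\begin{proof}
The group $Z(L)$ acts faithfully on any irreducible $Z(L)$-submodule of $V$, so it is cyclic. The map $g\mapsto[x,g]$ is a homomorphism $L\to Z(L)$ with kernel $M$, whose image has exponent $r$. This image is therefore a group $\langle z\rangle$ of order $r$. Thus $[L:M]=r$, and the conjugates of $x$ are the elements $xz^i$ with $0\le i<r$.

Put $V_i=C_V(xz^i)$. The kernel of each irreducible constituent of $V$ under $\langle x\rangle\times\langle z\rangle$ is non-trivial and does not contain $z$, so it is exactly one of the groups $\langle xz^i\rangle$. Hence $V=V_0\oplus\dots\oplus V_{r-1}$, and $[V,x]$ is the sum of the $V_i$ with $i\neq0$. The $V_i$ are $M$-invariant, and they are all non-zero because $L$ permutes them transitively.
\end{proof}

The next estimate is well known (see \cite[\S3]{MW} or \cite[Lemma 2.3]{GR}), but follows at once from this decomposition.

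\begin{lemma}\label{half}
If $V$ is a direct sum of $s\ge1$ non-zero $L$-submodules, then $|L|\le |V|/2^s$.
\end{lemma}

\begin{proof}
We use induction on $\dim V$. If $V$ is reducible, refine the given decomposition into irreducible summands $W$. Then $|L|\le\prod|L_W|\le\prod(|W|/2)\le|V|/2^s$.

Let $V$ be irreducible. Then $s=1$, the group $Z(L)$ is cyclic, and $C_V(z)=0$ for $1\ne z\in Z(L)$. If $L$ is cyclic, it follows that the odd number $|L|$ divides the even number $|V|-1$, and we are done. Otherwise a Sylow $r$-subgroup of $L$ is non-cyclic for some $r$. Since $r$ is odd, it has a normal elementary Abelian subgroup $E$ of order $r^2$ \cite[Theorem 5.4.10]{Gor}. Now $E\le Z_2(L)$, so Lemma \ref{split} applies to any $x\in E\setminus Z(L)$. The reducible case, applied to $M=C_L(x)$, gives $|L|=r|M|\le r|V|/2^r\le|V|/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
By Lemma \ref{pm}(i), the assertion is that $|L^-|\le|V^+|^2$. We use induction on $\dim V$, and we may assume that $L=\langle L^-\rangle\ne1$. If $V$ is the direct sum of two non-zero $L\langle t\rangle$-submodules $V_1$ and $V_2$, then $L^-$ injects into $(L_{V_1})^-\times(L_{V_2})^-$, and induction applies. So we may assume that $L\langle t\rangle$ is irreducible.

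Suppose that $t$ centralizes $Z_2(L)$. The centralizer of $Z_2(L)$ is normal in $L\langle t\rangle$, so it contains $[y,t]=y^{-2}$ for all $y\in L^-$, and hence contains $L$. Then $Z_2(L)=Z(L)$, so $L$ is Abelian and is centralized by $t$, contrary to $L^-\ne\{1\}$. By Lemma \ref{pm}(i), we may therefore choose $x\in Z_2(L)^-$ of prime order $r$. We take $x$ in $Z(L)$ if possible. Put
$$M=C_L(x),\qquad U=C_V(x),\qquad W=[V,x]\ne0.$$
Then $t$ normalizes $M$, and $V=U\oplus W$ as an $M\langle t\rangle$-module.

The $(-1)$-eigenspaces of $t$ and $t^x$ on $W$ both have index $|W^+|$ in $W$. A vector in their intersection is fixed by $t^xt=x^{-2}$, so it is zero. Therefore
\begin{equation}\label{e1}
|W|\le|W^+|^2.
\end{equation}
We also claim that
\begin{equation}\label{e2}
[L:M]\,|M_W|\le|W|.
\end{equation}
If $x\in Z(L)$, then $M=L$ and this follows from Lemma \ref{half}. If not, then $Z(L)^-=\{1\}$ by the choice of $x$, so $Z(L)$ is central in the irreducible group $L\langle t\rangle$. Hence Lemma \ref{split} applies. Together with Lemma \ref{half}, it gives $[L:M]|M_W|\le r|W|/2^{r-1}\le|W|$, as claimed.

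Finally, $M^-$ injects into $(M_U)^-\times M_W$, and $|(M_U)^-|\le|U^+|^2$ by induction. Using \eqref{e2} and then \eqref{e1}, we obtain
\[
|L^-|=[L:L^+]\le[L:M^+]=[L:M]\,|M^-|\le|U^+|^2|W|\le|U^+|^2|W^+|^2=|V^+|^2.\qedhere
\]
\end{proof}

\section{Simple groups}\label{s:simple}

Here we write out the inspection which is outlined in \cite[Section 4]{GR}. Orders and centralizers are taken from \cite{Atlas} and \cite[Chapters 2 and 4]{GLS}.

\begin{prop}\label{simple}
Let $S$ be a non-Abelian simple group whose involutions are all conjugate, and let $c$ be the order of their centralizers. Then $|S|<c^3$; equivalently, $|I(S)|<c^2$.
\end{prop}

\begin{proof}
Note that $c\ge|H|$ for every subgroup $H$ of $S$ which has a central involution.

If $S$ is of Lie type in characteristic $2$, take $H$ to be a Sylow $2$-subgroup. The order formulae give $|H|=q^n$ and $|S|<q^{2n+\ell}$, where the ambient root system has $n$ positive roots and rank $\ell\le n$ (for Suzuki and Ree groups, $q^2$ is the size of the field). So $|S|<|H|^3$. This also holds for the Tits group, where $|H|=2^{11}$ and $|S|<2^{25}$.

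If $S$ is of Lie type over a field of odd order $q$, then the list of involution classes in \cite[Table 4.5.1]{GLS} shows that $S$ is either $\PSL(2,q)$ with $q\ge5$, or one of the groups in the table below. (The same list is recorded in \cite{Sk}.) For $\PSL(2,q)$ we have $c=q\pm1$ and $|S|=q(q^2-1)/2<(q-1)^3$. In the other cases we use the subgroup $H$ shown, where $\circ$ denotes a central product.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|c|c}
S&H&|H|\ge&|S|<\\ \hline
\PSL(3,q),\ \PSU(3,q)&\SL(2,q)&8q^3/9&q^8\\
{}^2G_2(q)&2\times\PSL(2,q)&8q^3/9&q^7\\
\PSL(4,q),\ \PSU(4,q),\ G_2(q)&\SL(2,q)\circ\SL(2,q)&q^5&q^{15}\\
{}^3D_4(q)&\SL(2,q)\circ\SL(2,q^3)&q^{11}&q^{28}
\end{array}
\]
The bounds on $|H|$ follow from $q\ge3$ and $|\SL(2,q)|\ge8q^3/9$. In every row, $|S|<|H|^3$.

The group $A_n$ has several classes of involutions when $n\ge8$, while $A_5\cong\PSL(2,5)$ and $A_6\cong\PSL(2,9)$. There remain $A_7$ and the nine sporadic groups with one class of involutions. Each satisfies $|I(S)|<c^2$:
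\[
\begin{array}{l|r|r}
S&c&|I(S)|\\ \hline
A_7&24&105\\
M_{11}&48&165\\
M_{22}&384&1155\\
M_{23}&2688&3795\\
J_1&120&1463
\end{array}
\qquad\quad
\begin{array}{l|r|r}
S&c&|I(S)|\\ \hline
J_3&1920&26163\\
McL&40320&22275\\
O'N&161280&2857239\\
Ly&39916800&1296826875\\
Th&92897280&976841775
\end{array}
\]
By the classification, there are no further cases.
\end{proof}

\section{Theorem \ref{main}: Reduction to groups of odd order}\label{s:red}

When $G$ contains a Klein $4$-group, the Fitting subgroup plays no part. We claim no novelty for this statement. It is implicit in \cite[Sections 4 and 6]{GR}, whose use of $O_{2'}(G)$ we follow. For earlier bounds on $|G|$ of this kind, see Harada and Miyamoto \cite{HaMi} and Yamaki \cite{Y}.

\begin{prop}\label{rank2}
If $G$ contains a Klein $4$-group, then $|G|<|C_G(t)|^3$ for some involution $t$.
\end{prop}

\begin{proof}
By Lemma \ref{count}, we may assume that $G$ has one class of involutions, with representative $t$. Put $N=O_{2'}(G)$ and $\bar G=G/N$. Involutions of $\bar G$ lift to involutions of $G$, so they are all conjugate. A minimal normal subgroup $M$ of $\bar G$ has even order, and hence contains them all. In particular, $M$ contains a Klein $4$-group.

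We claim that $|I(M)|<|C_M(u)|^2$ for some $u\in I(M)$. If $M$ has more than one class of involutions, this is Lemma \ref{count}. Otherwise $M$, which is a direct product of simple groups of even order, has only one factor. It is then non-Abelian simple, and Proposition \ref{simple} applies.

It follows that $[\bar G:C_{\bar G}(\bar t)]=|I(M)|<|C_{\bar G}(\bar t)|^2$. Also $|N|\le|C_N(t)|^3$ by Lemma \ref{four}, since all involutions of $G$ are conjugate. By Lemma \ref{pm}(ii),
\[
|G|=|N||\bar G|<|C_N(t)|^3|C_{\bar G}(\bar t)|^3=|C_G(t)|^3.\qedhere
\]
\end{proof}

Now suppose that $G$ has even order and contains no Klein $4$-group, so that its Sylow $2$-subgroups are cyclic or generalized quaternion. Let $t$ be an involution and put $N=O_{2'}(G)$. Then $tN$ is central in $G/N$, by Burnside's transfer theorem in the cyclic case and by the Brauer--Suzuki theorem in the quaternion case. So $|C_G(t)|=[G:N]|C_N(t)|$ by Lemma \ref{pm}(ii). Since $F(N)\le F(G)$ and $[G:N]\ge2$, Theorem \ref{odd} gives
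$$[G:F(G)]\le[G:N][N:F(N)]\le[G:N]|C_N(t)|^3<|C_G(t)|^3.$$
Thus only Theorem \ref{odd} remains to be proved.

\section{Theorem \ref{main}: The solvable case}\label{s:solv}

Let $N$ and $t$ be as in Theorem \ref{odd}; we may assume that $N\neq1$. By the odd order theorem, $N$ is solvable. Let $1=F_0<F_1<\dots<F_h=N$ be its Fitting series, with factors $L_i=F_i/F_{i-1}=F(N/F_{i-1})$. We claim that
\begin{equation}\label{layer}
|L_{i+1}^-|\le|L_i^+|^2\qquad(1\le i<h).
\end{equation}

Passing to $N/F_{i-1}$, we need only treat $i=1$. Take a chief series of the semidirect product $N\langle t\rangle$ through $F_1$, and let $V_1,\dots,V_s$ be its factors below $F_1$. Each $V_j$ is an irreducible $N\langle t\rangle$-module over $\mathbb F_{p_j}$, for some odd prime $p_j$, and is centralized by the nilpotent normal subgroup $F_1$. The image $K_j$ of $F_2$ in $\GL(V_j)$ is therefore nilpotent, of odd order. Its order is also prime to $p_j$, because an irreducible linear group in characteristic $p_j$ has no non-trivial normal $p_j$-subgroup.

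Let $K$ be the kernel of the map $F_2\to K_1\times\dots\times K_s$. Then $F_1\le K\lhd N$. Since $K$ centralizes every $V_j$ and $K/F_1$ is nilpotent, $K$ has a central series. So $K=F_1$, and $L_2$ embeds in $K_1\times\dots\times K_s$, compatibly with $t$. By Theorem \ref{linear} and Lemma \ref{pm},
$$|L_2^-|\le\prod_j|K_j^-|\le\prod_j|V_j^+|^2=|L_1^+|^2,$$
which proves \eqref{layer}.

Multiplying over the Fitting series and using Lemma \ref{pm} again, we find that
$$[N:F(N)]=\prod_{i=2}^{h}|L_i^+||L_i^-|\le\prod_{i=2}^{h}|L_i^+|\prod_{i=1}^{h-1}|L_i^+|^2\le|C_{N/F(N)}(t)|\,|C_N(t)|^2.$$
This proves Theorem \ref{odd}, and with it Theorem \ref{main}.

\end{document}
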